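# Moduli of T-Singularities and Semi-Local Structural Stability of 3D Filippov Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the 3D Filippov systems that are structurally stable around a compact switching surface of arbitrary genus. The answer differs from the accepted one: an invisible fold-fold point (T-singularity) always destroys stability. This includes the case, regarded until now as stable, in which the return map is a saddle with both invariant manifolds in the crossing region. In that case two normal parameters form a complete topological invariant. A generic system with $n$ T-singularities, all of this kind, has exactly $2n$ moduli around the switching surface.

## 1. Introduction

A Filippov system consists of two vector fields separated by a switching manifold $\Sigma$, along which orbits may slide. Structural stability of such systems is well understood in dimension two [BPS, GTS]. In dimension three the difficulty lies at the fold-fold points, where both fields are tangent to $\Sigma$. These were studied by Filippov [F], Teixeira [T], and Jeffrey and Colombo [JC, CJ].

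The closest earlier works are two papers of Gomide and Teixeira, which we quote with their arXiv numbering. Theorem A of [GT1] asserts that a T-singularity is locally structurally stable exactly when its return map is a saddle with both invariant manifolds in the crossing region. We call such a point a *diabolo point*. Building on this, Theorem B of [GT2] classifies the systems that are stable around a switching sphere, and asserts that they are residual among the systems whose T-singularities are all diabolo points. The stability of diabolo points continues to be used, for instance in [GT3] and, in 2026, in [ETT].

We prove that diabolo points are never stable. Thus the sufficiency part of [GT1, Theorem A] and items (i) and (iii) of [GT2, Theorem B] are false. We then obtain the correct classification, for every compact switching surface in $\mathbb R^3$, and we find all the moduli of generic systems with diabolo points.

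The obstruction comes from the interaction of the return map with the sliding field. After rescaling, a conjugacy between two saddle return maps converges to a product map. If it also respects sliding orbits, the limit preserves three foliations, and this forces it to be linear on a quadrant. The argument combines the idea behind Palis's moduli [Pa] with the rigidity of webs studied by Dufour [D].

The instability of the other T-singularities, and the invariance of their rotation angle, are found in [T, GT1]. Our conditions at the remaining fold-fold points are explicit forms of those in [F, CJ, GT1]. The global part follows the scheme of Peixoto [Pe, PP], adapted to the identifications that the two fields impose on sliding orbits.

Sections 2 and 3 contain the basic notions and reduce the problem to $\Sigma$. The results are stated in Section 4 and proved in Sections 5–8. Section 9 lists what remains open.

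## 2. Preliminaries

### 2.1. Filippov systems

Let $f:\mathbb R^3\to\mathbb R$ be smooth, with $0$ as a regular value and $\Sigma=f^{-1}(0)$ compact. Put $M^\pm=\{\pm f\ge0\}$ and fix $3\le r\le\infty$. Let $\Omega^r$ be the space of pairs $Z=(X,Y)$ of $C^r$ vector fields near $\Sigma$, with the $C^r$ topology. The field $X$ acts in $M^+$ and $Y$ acts in $M^-$.

On $\Sigma$ we have the tangency sets $S_X=\{Xf=0\}$ and $S_Y=\{Yf=0\}$, the crossing region $\{Xf\,Yf>0\}$, and the sliding region $\Sigma^s=\Sigma^{ss}\cup\Sigma^{us}$, where
$$\Sigma^{ss}=\{Xf<0<Yf\},\qquad \Sigma^{us}=\{Yf<0<Xf\}.$$
The sliding orbits are the orbits of the normalized sliding field
$$F=Yf\cdot X-Xf\cdot Y,$$
with time reversed in $\Sigma^{us}$. The field $F$ is defined on all of $\Sigma$ and is tangent to it.

Adding to $X,Y$ fields $X_1,Y_1$ tangent to $\Sigma$ does not change $Xf|_\Sigma$ or $Yf|_\Sigma$. It replaces $F$ by
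$$F+Yf\cdot X_1-Xf\cdot Y_1.\tag{1}$$
In particular, $F$ can be perturbed at will away from $S_X\cap S_Y$.

### 2.2. Tangential singularities

A point of $S_X$ is a *fold* if $X^2f\neq0$. It is *visible* if $X^2f>0$ and *invisible* otherwise; for $Y$ the signs are reversed. A point of $S_X$ is a *cusp* if $X^2f=0\ne X^3f$ and $df,dXf,dX^2f$ are independent.

We call $Z$ *elementary* if $S_X$ and $S_Y$ consist of folds and cusps, and meet only transversally, at points that are folds of both fields. Elementary systems form an open dense set $\Xi_0$ [V, GT2]. The field $F$ is transversal to $S_X\setminus S_Y$ at folds and has quadratic contact with it at cusps. The same holds with $X$ and $Y$ exchanged.

Near an invisible fold of $X$, the orbits in $M^+$ are short arcs with both endpoints in $\Sigma$. Exchanging the endpoints defines a $C^{r-1}$ involution $\phi_X$ with fixed set $S_X$. We define $\phi_Y$ in the same way.

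Near a cusp of $X$, choose coordinates in which $X=\pm\partial_s$ and $M^+=\{z\geq\zeta(s,y)\}$, with $\zeta_s=3(s^2-y)+o(s^2+|y|)$. For small $y>0$ there are a visible fold at $s_1\sim-\sqrt y$, an invisible fold at $s_2\sim\sqrt y$, and a point $s_3\sim2\sqrt y$ with $\zeta(s_3,y)=\zeta(s_1,y)$. Here $\phi_X$ is a continuous involution of the sector $\{s_1\le s\le s_3\}$. It exchanges the curves
$$V=\{s=s_1(y)\},\qquad\Gamma=\{s=s_3(y)\}.$$
Implicit differentiation gives $s_3'\sim y^{-1/2}$, while $F$ has slope $dy/ds=O(y)$ along $\Gamma$. Hence $F$ is transversal to $\Gamma$ away from the cusp.

The cusp is *external* if the sliding region near it is $\{s_1<s<s_2\}$, and *internal* otherwise. At an internal cusp, $\Gamma$ and the local orbit of $F$ through the cusp lie in $\overline{\Sigma^s}$.

### 2.3. Fold-fold points

Let $p$ be a transversal intersection of $S_X$ and $S_Y$ which is a fold of both fields. It is *hyperbolic* if both folds are visible, *parabolic* if exactly one is, and a *T-singularity* if neither is. With $a=X^2f(p)$ and $d=Y^2f(p)$, define coordinates on $\Sigma$ and *parameters* of $p$ by
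$$x=-\frac{Xf}{\sqrt{|a|}},\quad y=\frac{Yf}{\sqrt{|d|}},\qquad v=\frac{X(Yf)(p)}{\sqrt{|ad|}},\quad w=-\frac{Y(Xf)(p)}{\sqrt{|ad|}}.$$
Up to conventions, $v$ and $w$ are the parameters $V^\pm$ of [JC]. By adding tangent fields, the parameters at different points can be varied independently.

Locally $\Sigma^{ss}=\{x,y>0\}$ and $\Sigma^{us}=\{x,y<0\}$. We write $S_X^\pm=S_X\cap\{\pm y\ge0\}$ and $S_Y^\pm=S_Y\cap\{\pm x\geq0\}$.

Let $\varepsilon=1$ if the fold of $X$ is invisible and $\varepsilon=-1$ otherwise, and define $\delta$ likewise for $Y$. Then $X(p)$ and $Y(p)$ are positive multiples of $(\varepsilon,v)$ and $(w,\delta)$. So $DF(p)$ is a positive multiple of
$$A=\begin{pmatrix}w&\varepsilon\\ \delta&v\end{pmatrix}.$$
When the involutions exist, their linear parts are
$$D\phi_X(x,y)=(-x,\,y-2vx),\qquad D\phi_Y(x,y)=(x-2wy,\,-y).\tag{2}$$

For elementary $Z$, let $\mathcal R$ be the disjoint union of the closures of $\Sigma^{ss}$ and $\Sigma^{us}$. Each fold-fold point gives two *corners* of $\mathcal R$. Blow up a corner with polar coordinates. The zeros of $F$ on the exceptional arc are the eigen-rays of $A$ in the quadrant. If such a ray has eigenvalue $\mu$ and the other eigenvalue of $A$ is $\nu$, then the zero has eigenvalues $\mu$ and $\nu-\mu$.

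- If $\mu(\nu-\mu)<0$, exactly one orbit tends to the corner along the ray. It is a *separatrix*.
- If $\mu(\nu-\mu)>0$, the ray is *nodal*. The orbits tending to the corner along it form an open interval, the *nodal interval*.

We also call separatrices those of the saddles of $F$ in $\Sigma^s$, and the two half-orbits issuing from each internal cusp. A *connection* is an orbit arc in $\mathcal R$ that is a separatrix at both ends. A closed orbit through a cusp is an example.

## 3. Topological Equivalences

**Definition 1.** An *equivalence* between $Z$ and $\tilde Z$ is a homeomorphism $h:U\to\tilde U$ between open sets which respects $M^+$, $M^-$ and the sliding regions. It must carry the oriented orbits of $X$ in $\operatorname{int}M^+$, of $Y$ in $\operatorname{int}M^-$, and of the sliding field onto those of $\tilde Z$.

The systems are *semi-locally equivalent* if $U$ and $\tilde U$ are neighborhoods of $\Sigma$. We write $\Omega^r_\Sigma$ for the set of systems that are semi-locally equivalent to all nearby systems.

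As in [GT1], we do not ask that $U=\tilde U$, since we are comparing germs. That requirement, made in [GT2], could only reduce the set of stable systems. Throughout, a tilde marks the objects attached to $\tilde Z$.

We need two topological tools.

**Lemma 1.** *Let $K$ be a compact metric space with a closed partial order, and let $K_0\subset K$ be closed, possibly empty. Every continuous strictly increasing function $\theta:K_0\to\mathbb R$ has a continuous strictly increasing extension to $K$.*

*Proof.* Nachbin's theorem [N, Chapter I] states that a continuous nondecreasing function on a closed subset of $K$ extends to one on $K$ with the same bounds. We may assume $|\theta|<1$. Given $q\prec q'$, put
$$\theta(q)=\max\{\theta(b):b\in K_0,\ b\preceq q\},\qquad\theta(q')=\min\{\theta(b):b\in K_0,\ b\succeq q'\},$$
with values $-1$ and $1$ if the respective sets are empty. Then $\theta(q)<\theta(q')$, and Nachbin's theorem gives an extension that separates all pairs near $(q,q')$. Countably many such extensions separate all pairs. Take a convex combination of them with positive weights. ∎

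The second tool is a standard consequence of the Schoenflies theorem.

**Lemma 2.** *Let $k:N\to\tilde N$ be a homeomorphism of compact surfaces, and let $h:\partial N\to\partial\tilde N$ be a homeomorphism isotopic to $k|_{\partial N}$. Suppose $h$ has been extended to an embedding near a closed set $J\subset\partial N$ with finitely many components. Then $h$ extends to a homeomorphism $N\to\tilde N$ with the given germ along $J$.*

The next statement is in the spirit of Katz's holography of traversing flows [K].

**Proposition 1.** *Let $Z,\tilde Z\in\Xi_0$. A homeomorphism $h$ of $\Sigma$ extends to a semi-local equivalence if and only if:*

*(a) it respects the signs of $Xf$ and $Yf$, and the visible folds, invisible folds and cusps of each field;*

*(b) it conjugates $\phi_X$ to $\phi_{\tilde X}$ and $\phi_Y$ to $\phi_{\tilde Y}$ near the invisible folds and cusps;*

*(c) it carries oriented sliding orbits onto oriented sliding orbits.*

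*The necessity also holds for germs at a point.*

*Proof. Necessity.* Consider the arcs of $X$ in $\operatorname{int}M^+$ having a given point of $\Sigma$ as an endpoint. There are two at a visible fold and none at an invisible fold. At any other point there is one, whose direction gives the sign of $Xf$ (of $X^3f$ at a cusp). The cusps are those of these last points that are limits of folds. This gives (a). Short arcs go to short arcs, which gives (b), and (c) is part of the definition.

*Sufficiency.* It is enough to extend $h$ to $M^+$. We first assign an image to each local orbit arc of $X$ in $M^+$.

Near a point $p\in\Sigma$ that is not a visible fold, every arc meets $\Sigma$ at some $q$ near $p$. We assign to it the arc through $h(q)$. By (b), this assignment is well defined and injective.

Near a visible fold, the arcs that miss $\Sigma$ cross the half-surface $W=\{Xf=0,\ f\geq0\}$ once and transversally. So we also need a germ of homeomorphism $W\to\tilde W$ along the visible folds, extending $h$. Close to a cusp this germ is already determined, by applying $h$ on the side of $\Gamma$ away from the domain of $\phi_X$. Lemma 2 extends it along each arc of visible folds. Along a circle of visible folds we take a product extension.

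We now define the map along the arcs. Order a thin closed collar of $\Sigma$ in $M^+$ by the forward orbit arcs of $X$ contained in it. These arcs are uniformly short, so the order is a closed partial order. Do the same for $\tilde X$. By (a) and (b), $h$ is strictly increasing on $\Sigma$ if the first collar is thin enough. Lemma 1 gives a strictly increasing continuous function $\tau$ on the second collar, and a strictly increasing continuous extension $\theta$ of $\tau\circ h$ to the first.

Send $q$ to the point $H(q)$ of the assigned arc at which $\tau=\theta(q)$. This point exists for $q$ near $\Sigma$, because endpoints on $\Sigma$ go to endpoints on $\Sigma$. If $q_n\to q$, every limit of $H(q_n)$ lies on the arc assigned to $q$ and has $\tau=\theta(q)$. Hence $H$ is continuous.

The map $H$ is locally injective, extends $h$, and satisfies $H^{-1}(\Sigma)=\Sigma$. By invariance of domain and compactness of $\Sigma$, it is a homeomorphism between neighborhoods of $\Sigma$ in $M^+$. ∎

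## 4. Statement of the Main Results

By (2), at a T-singularity the return map $\phi=\phi_X\phi_Y$ has $\det D\phi=1$ and $\operatorname{tr}D\phi=4vw-2$. When it is a saddle, its eigenlines have slopes $v\big(1\pm\sqrt{1-1/(vw)}\big)$. The diabolo points are therefore those with parameters in
$$\mathcal D=\{v<0,\ w<0,\ vw>1\}.$$
Let $\mathcal N$ be the union of the line $v+w=0$ and the curves $vw=\cos^2\pi\rho$, $\rho\in\mathbb Q$. It has dense complement and is disjoint from $\mathcal D$.

**Theorem A (Moduli of a T-singularity).**

*(i) Two equivalent germs of T-singularities with parameters outside $\mathcal N$ have the same parameters.*

*(ii) Two germs of diabolo points are equivalent if and only if they have the same parameters.*

*(iii) If $Z$ has a T-singularity $p$, then arbitrarily close to $Z$ there are systems with no germ equivalent to that of $Z$ at $p$. Hence $Z$ is structurally stable neither at $p$ nor around any subset of $\Sigma$ containing $p$.*

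Let $\mathcal G$ be the set of $Z\in\Omega^r$ satisfying the following conditions.

- **(G)** $Z\in\Xi_0$.
- **(H)** At each hyperbolic fold-fold point, $vw\neq1$ or $v<0$.
- **(P)** At each parabolic point where $X$ is invisible, $v\neq0$ and $v-w\neq2$. If $v>0$, then also
$$(v+w)(vw+1)(2v^2+2vw+1)\neq0.$$
Where $Y$ is invisible, the same holds with $v$ and $w$ exchanged.
- **(E)** Each T-singularity is a diabolo point.
- **(I)** $F$ has finitely many zeros in $\Sigma^s$ and finitely many closed orbits in $\mathcal R$, all hyperbolic.
- **(C)** There are no connections.
- **(R)** Each half-orbit of $F$ contained in $\mathcal R$ tends to a zero or to a closed orbit.

Let $\mathcal G_n$ consist of the members of $\mathcal G$ with exactly $n$ T-singularities.

**Theorem B (Semi-local moduli).** *The set $\mathcal G$ is open, and it is dense in the open set defined by (G) and (E). A system close enough to $Z\in\mathcal G_n$ is semi-locally equivalent to $Z$ if and only if the two have the same parameters at each of the $n$ corresponding T-singularities.*

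**Theorem C (Classification of $\Omega^r_\Sigma$).** *For every compact switching surface, $\Omega^r_\Sigma=\mathcal G_0$. If $\mathcal T$ is the open set of systems having a T-singularity, then $\Omega^r_\Sigma$ and $\mathcal T$ are disjoint, and their union is open and dense in $\Omega^r$.*

**Remark 1.** On every $\Sigma$, some $\mathcal G_n$ with $n>0$ is nonempty. Choose $Xf$ and $Yf$ with transversal, intersecting zero curves. At each intersection prescribe $X$ and $Y$ so that $\varepsilon=\delta=1$ and $v=w=-2$, and then perturb using Theorem B. This gives a nonempty open set of systems whose T-singularities are all diabolo points and none of which is stable.

**Remark 2.** Reversing time does not change $(v,w)$, and exchanging the sides of $\Sigma$ exchanges $v$ and $w$. So Theorem A(iii) remains true if equivalences are allowed to do either.

## 5. Proof of Theorem A

We use Hartman's theorem [H]: a $C^2$ diffeomorphism of the plane at a hyperbolic saddle, and a $C^2$ vector field at a hyperbolic sink, can be linearized by a $C^1$ change of coordinates tangent to the identity. Write $\kappa=vw$.

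### 5.1. First invariants

Let $h$ be an equivalence as in (i), restricted to $\Sigma$. It conjugates both involutions and respects $S_X^\pm$ and $S_Y^\pm$. By (2), $v>0$ exactly when $\phi_X(\Sigma^{us})\cap\Sigma^{ss}$ accumulates at $p$. So $v$ and $\tilde v$ have the same sign.

Outside $\mathcal N$, the map $D\phi$ is either a saddle or conjugate to an irrational rotation. In both cases the curves $\phi^n(S_X^+)$ have pairwise distinct tangent half-lines, and $h$ preserves their cyclic order. Thus $D\phi$ and $D\tilde\phi$ have the same rotation number on the circle of half-lines. In particular, they are both saddles or both rotations.

Suppose they are rotations. Then $\kappa=\tilde\kappa\in(0,1)$, so $A$ is a saddle and $F$ has exactly one separatrix at $p$ in $\Sigma^{ss}$. In the coordinates $(x,y/v)$ the maps (2) depend only on $\kappa$, and the slope $m\neq0$ of the separatrix satisfies
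$$v^2m(m-1)=1-\kappa m.$$
The half-lines above are dense, and $h$ preserves the position of the separatrix among them. Hence $m=\tilde m$. Since $\kappa\neq1$, we have $m\neq1$. Therefore $v^2=\tilde v^2$, and the parameters agree.

### 5.2. The saddle case

Now $\kappa\notin[0,1]$. Put
$$\sigma=\sqrt{1-1/\kappa},\qquad\lambda=\frac{1+\sigma}{1-\sigma},\qquad\omega=\frac wv.$$
Then $|\lambda|>1$, $\lambda\omega>0$ and $\omega\neq-1$. In the coordinates $\xi=y-v(1-\sigma)x$, $\eta=y-v(1+\sigma)x$, the linear parts are
$$\phi_X(\xi,\eta)=(\eta,\xi),\qquad\phi_Y(\xi,\eta)=(\eta/\lambda,\lambda\xi),\qquad\phi(\xi,\eta)=(\lambda\xi,\eta/\lambda).\tag{3}$$
We can make (3) exact. By Hartman's theorem, replace $\xi$ by a $C^1$ function with the same linear part and with $\xi\circ\phi=\lambda\xi$. Then set $\eta=\xi\circ\phi_X$. The curve $S_X^+$ is now the positive diagonal.

Up to a nonzero factor, the linear part of $F$ is
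$$\dot\xi=(\lambda+\omega)\xi-(1+\omega)\eta,\qquad\dot\eta=-\lambda(1+\omega)\xi+(1+\lambda\omega)\eta.\tag{4}$$
In the coordinates $(\log\xi,\log\eta)$, its orbits have slope $S(\xi/\eta)$, where
$$S(t)=t\,\frac{(1+\lambda\omega)-\lambda(1+\omega)t}{(\lambda+\omega)t-(1+\omega)},\qquad S(1)=-1,\qquad S'(0)=-\frac{1+\lambda\omega}{1+\omega}\neq0.\tag{5}$$

**Step 1: the rescaled conjugacy tends to a product.** The map $h$ preserves the two axes and commutes with $\phi_X$. So $h(s,0)=(g(s),0)$ and $h(0,s)=(0,g(s))$ for a single homeomorphism $g$, which satisfies $g(\lambda s)=\tilde\lambda g(s)$. This relation extends $g$ to $\mathbb R$ and shows that $\lambda$ and $\tilde\lambda$ have the same sign.

Put $L=\lambda^2$ and $\tilde L=\tilde\lambda^2$. On a small square around $p$ define
$$h_n(\xi,\eta)=\tilde L^n\,h(L^{-n}\xi,L^{-n}\eta).$$
Write $h=(h^1,h^2)$. Using $h\phi^{\pm2n}=\tilde\phi^{\pm2n}h$, we get
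$$h_n(\xi,\eta)=\big(h^1(\xi,L^{-2n}\eta),\ h^2(L^{-2n}\xi,\eta)\big)\longrightarrow\big(g(\xi),g(\eta)\big)$$
uniformly. Since $h$ preserves the positive diagonal, $g$ is increasing.

The map $h_n$ carries sliding orbits of the rescaled field $F$ to sliding orbits of the rescaled field $\tilde F$. These fields converge uniformly to their linear parts, which vanish only at the origin. Hence, in the sector $\Sigma^{ss}$, the map $g\times g$ carries orbit arcs of (4) into orbits of the corresponding linear field of $\tilde Z$.

**Step 2: $g$ is smooth on $(0,\infty)$.** Let $\gamma(u)=\log g(e^u)$, so that
$$\gamma(u+\log L)=\gamma(u)+\log\tilde L.\tag{6}$$
Choose a small open interval $J$ with endpoint $0$ such that the points $(e^u,e^{u-s})$, $s\in J$, lie in the sliding sector. Through each of them, the linear orbit and its image are, in logarithmic coordinates, graphs of analytic local diffeomorphisms $b$ and $\tilde b$. Step 1 and (6) give $\gamma\circ b=\tilde b\circ\gamma$.

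Thus $\gamma$ is differentiable at $u$ if and only if it is differentiable at $u-s$, and then
$$\gamma'(u-s)\,S(e^s)=\tilde S\big(e^{\gamma(u)-\gamma(u-s)}\big)\,\gamma'(u),\qquad s\in J.\tag{7}$$
Being monotone, $\gamma$ is differentiable somewhere. It is therefore differentiable everywhere. By (7), if $\gamma'$ vanished at one point it would vanish identically, so $\gamma'>0$. For fixed $u$, equation (7) is a smooth differential equation for $\gamma$ on $u-J$. So $\gamma$ is smooth.

**Step 3: $g$ is linear on $(0,\infty)$.** Take the logarithmic derivative of (7) at $s=0$. With $\psi=\gamma'$, $c=S'(1)/S(1)$ and $\tilde c=\tilde S'(1)/\tilde S(1)$, we get
$$\psi'=\psi\,(c-\tilde c\,\psi).$$
By (6), $\psi$ is periodic. A periodic solution of a scalar autonomous equation is constant, so $\psi\equiv k>0$.

Now (7) reads $S(t)=\tilde S(t^k)$ on an interval. Both sides are meromorphic in $\log t$, so the identity holds for all $t>0$. Letting $t\to0$ and using (5), we obtain $k=1$.

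By (6), $L=\tilde L$. Hence $\lambda=\tilde\lambda$ and $\kappa=\tilde\kappa$. Moreover $S'(0)=\tilde S'(0)$, which gives $\omega=\tilde\omega$ because $\lambda\neq1$. Therefore $v^2=\tilde v^2$, and the signs agree by Section 5.1. This proves (i).

### 5.3. Completeness at diabolo points

Let $(v,w)=(\tilde v,\tilde w)\in\mathcal D$, and use coordinates (3) for both systems. The involutions then coincide, and for both systems $\overline{\Sigma^s}$ is the double cone
$$\{0\}\cup\{\xi\eta>0,\ 1\le\eta/\xi\le\lambda\}.$$

**Lemma 3.** *Let $h_0$ be a germ of homeomorphism of this cone with $h_0(q)=q+o(|q|)$. Then $h_0$ extends to a germ of homeomorphism of the plane commuting with $\phi_X$ and $\phi_Y$.*

*Proof.* The map $h_0$ preserves each of the four boundary half-lines. The cone is a fundamental domain for the action of the two reflections on $\{\xi\eta>0\}$, so $h_0$ extends equivariantly to that set.

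On the cone, $|\xi|$, $|\eta|$ and $\sqrt{\xi\eta}$ are comparable. Hence
$$h_0(\xi,\eta)=\big(\xi(1+o(1)),\ \eta(1+o(1))\big)\quad\text{as }\xi\eta\to0.$$
The maps (3) preserve $\xi\eta$ and this estimate, so the estimate holds on all of $\{\xi\eta>0\}$. Extending by the identity on $\{\xi\eta\leq0\}$ therefore gives a homeomorphism. ∎

We now construct such an $h_0$ that respects sliding orbits. After a constant time change, $F$ and $\tilde F$ have the same linear part, which is a stable node. Hartman's theorem gives a $C^1$ conjugacy $\Psi$ between their flows $\varphi_t$ and $\tilde\varphi_t$, tangent to the identity.

Orbits enter the cone transversally through its boundary. For a boundary point $b\neq p$ there is a time $s(b)$, tending to $0$ as $b\to p$, such that $\tilde\varphi_{s(b)}\Psi(b)$ lies on the boundary. Put
$$h_0(\varphi_tb)=\tilde\varphi_{t+(1-t)s(b)}\Psi(b)\qquad(0\le t\le1),$$
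and $h_0=\Psi$ elsewhere in the cone. This germ respects sliding orbits and satisfies $h_0(q)=q+o(|q|)$.

Extend $h_0$ by Lemma 3. Every point of $M^\pm\setminus\Sigma$ near $p$ lies on a unique short arc. Mapping each arc onto its counterpart, proportionally in time, gives an equivalence. Together with (i), this proves (ii).

### 5.4. Instability

Arbitrarily close to $Z$, choose elementary systems $Z_1$ and $Z_2$ such that all their T-singularities have parameters outside $\mathcal N$, and no parameter pair of $Z_1$ is a parameter pair of $Z_2$. An equivalence carries a T-singularity to a T-singularity. By (i), the germ of $Z$ at $p$ cannot be equivalent both to a germ of $Z_1$ and to a germ of $Z_2$. This proves (iii). ∎

## 6. Sliding Dynamics near Special Points

Assume (G), (H), (P) and (E). We first check that every eigen-ray in a sliding quadrant is nodal or carries a separatrix.

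- At a hyperbolic point there is one ray. It belongs to the smaller eigenvalue of the symmetric matrix $A$, which is nonzero by (H).
- At a diabolo point there is one ray, and it is nodal.
- At a parabolic point we assume by symmetry that $X$ is invisible. The slopes of the rays solve $m^2+(w-v)m+1=0$. There is no ray if $v-w<2$, and there are two if $v-w>2$. Their eigenvalues $v-1/m$ are distinct. They are nonzero if $v<0$, and also, by (P), if $v>0$.

### 6.1. Channels and links

The *special points* of $\mathcal R$ are the saddles in $\Sigma^s$, the cusps and the corners. The orbits that pass close to a special point, other than its separatrices, form finitely many germs of one-parameter families. We call these germs *channels*.

- A saddle has four channels.
- An external cusp has one.
- An internal cusp has three. One meets $V$, one meets the invisible branch and $\Gamma$, and one misses the boundary.
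- A corner has one channel for each of the intervals into which the eigen-rays cut the exceptional arc. It consists of the orbits through a $C^1$ curve issuing from the corner in a direction of that interval.

The two ends of a nodal interval are the two adjacent channels.

Away from diabolo points, the involutions identify distinct points of $\overline{\Sigma^s}$ in only two situations.

The first is an internal cusp, where the involution exchanges $V$ and $\Gamma$. This identifies two different channels. We call such an identification a *link*.

The second is a parabolic point with $v>0$. There the *overlap*
$$O=\overline{\Sigma^{ss}}\cap\phi_X\big(\overline{\Sigma^{us}}\big)$$
is a sector bounded by $B_+=S_Y^+$ and $B_-=\phi_X(S_Y^-)$. It carries two foliations: $\mathcal F_1$, given by $F$, and $\mathcal F_2$, the image under $\phi_X$ of the orbits in $\Sigma^{us}$. Each of the curves $B_\pm$ links a channel of $\mathcal F_1$ with a channel of $\mathcal F_2$.

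### 6.2. The overlap

Put $T=v+w$, $D=vw+1$ and $u=y-vx$. To first order, $\phi_X(x,u)=(-x,u)$, and the two foliations are given by
$$(Tx+u,\,-Dx)\qquad\text{and}\qquad(Tx-u,\,Dx).$$
The determinant of these vectors is $2TDx^2$. By (P), the foliations are transversal in $O\setminus\{p\}$ near $p$.

In terms of $t=u/x$, the overlap is $|t|\le v$ to first order. The eigen-rays of $\mathcal F_1$ are the roots of $\Delta(t)=t^2+Tt+D$. They lie at $t=-\nu$, where $\nu$ is an eigenvalue of $A$, and the radial eigenvalue at that ray is the other one. The eigen-rays of $\mathcal F_2$ lie at $t=\nu$. We have
$$\Delta(-v)=1,\qquad\Delta(v)=2v^2+2vw+1\neq0,$$
so both foliations are transversal to $B_\pm$.

The eigenvalues have distinct moduli when they are real, since $T\neq0$ and $v-w\neq2$ (if $v-w\le-2$ there is no ray in the quadrant). A nodal ray occurs only when $A$ is a node, and it is then the ray with the larger $|t|$. Write $\mathsf S_i$ for a separatrix and $\mathsf N_i$ for a nodal ray of $\mathcal F_i$. With $\{i,j\}=\{1,2\}$, the rays inside $O$ therefore appear in one of the orders
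$$\text{none},\qquad\mathsf S_i\mathsf S_j,\qquad\mathsf S_i\mathsf S_j\mathsf S_i\mathsf S_j,\qquad\mathsf N_i\mathsf S_i\mathsf S_j\mathsf N_j.\tag{8}$$
The order persists under perturbation.

**Lemma 4.** *Let $\tilde Z$ be close to $Z$.*

*(a) There are germs of homeomorphisms between corresponding channels at $p$ and $\tilde p$ that commute with both links.*

*(b) Given such germs, and any homeomorphisms of the nodal intervals extending them, there is a germ of homeomorphism $O\to\tilde O$ that moves the oriented leaves of $\mathcal F_1$ and $\mathcal F_2$ accordingly.*

*Proof.* (a) If $O$ contains eigen-rays, the two links involve four different channels. Choose the germ freely on one channel of each link; the link then determines it on the other.

If $O$ contains no eigen-ray, both links join the same two channels. Going from $B_+$ to $B_-$ along $\mathcal F_1$ and back along $\mathcal F_2$ defines a germ $\Theta$ of $B_+$. Integrating the linear parts gives
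$$\log\Theta'(0)=-2TD\int_{-v}^v\frac{dt}{\Delta(t)\Delta(-t)}\neq0.\tag{9}$$
So $\Theta$ and $\tilde\Theta$ are both contractions or both expansions of a half-line, and they are topologically conjugate. A conjugacy provides the required germs.

(b) Cut $O$ along the separatrices. By (8) there are three kinds of pieces.

*A piece between separatrices $\sigma_1$ of $\mathcal F_1$ and $\sigma_2$ of $\mathcal F_2$.* Follow $\mathcal F_1$ from $q$ to a point $\pi_1(q)\in\sigma_2$, and $\mathcal F_2$ from $q$ to a point $\pi_2(q)\in\sigma_1$. Set $\pi_i=p$ on $\sigma_i$. These maps are continuous, because the separatrices come from saddles of the blow-up.

By transversality, $\pi_2$ is strictly monotone along the leaves of $\mathcal F_1$. So $(\pi_1,\pi_2)$ is injective, and it sends the two sides of the piece onto the two axes. By invariance of domain, it is a germ of homeomorphism onto the quadrant $\sigma_2\times\sigma_1$. In these coordinates, take the product of the two given channel maps.

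*A piece between $B=B_\pm$ and a separatrix $\sigma_j$ of $\mathcal F_j$.* The other foliation has no eigen-ray in the piece. It fills the piece with arcs $I_b$ joining $b\in B$ to $\sigma_j$, and these arcs shrink to $p$ with $b$. The leaves of $\mathcal F_j$ form an interval $\Lambda$, consisting of $\sigma_j$ together with a channel or a nodal interval.

By transversality, $I_b$ is identified with the segment of $\Lambda$ between $\sigma_j$ and the leaf through $b$. The given map of $\Lambda$ sends this segment onto the corresponding one for $\tilde Z$, because the link along $B$ is respected. This defines the homeomorphism.

*The whole of $O$, when there is no eigen-ray.* The leaf $I_b$ of $\mathcal F_1$ is identified with the segment of the $\mathcal F_2$-channel between the leaves through its two endpoints. We conclude in the same way, using both links.

On a separatrix shared by two pieces, both definitions are given by the channel of the other foliation that crosses it. So they agree. Orientations are preserved because the flows of $Z$ and $\tilde Z$ cross corresponding curves in the same direction. ∎

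## 7. Proof of Theorem B

Fix $Z\in\mathcal G$.

### 7.1. Bands of sliding orbits

By (C), the closed orbits lie in $\Sigma^s$. Remove from $\mathcal R$ small open discs around the sinks and sources in $\Sigma^s$, and small open annuli around the closed orbits. Choose them inside the respective basins, with boundaries transversal to $F$. Call the remainder $K$.

An orbit in $K$ has a *regular end* if it reaches a point of $\partial K$ where $F$ is transversal, or tends to a corner along a nodal ray. Regular ends persist when the orbit or the system is perturbed. We regard the orbit through an internal cusp as two separatrices. By (R) and (C), each separatrix has one regular end, and every other nontrivial orbit has two.

The possible regular beginnings form a one-dimensional manifold $E^-$ with finitely many components. These are the entrance arcs and circles of $\partial K$ and the outgoing nodal intervals. Separatrices mark finitely many points of $E^-$. The components of the complement of the marked points are called *bands*, and they parametrize all the other orbits. The same bands appear in the manifold $E^+$ of forward regular ends. Each band is a circle or an open interval, and the ends of the intervals are exactly the channels.

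The closure of an orbit in a band is an oriented arc that depends continuously on the orbit. At an end of the band, these arcs converge to an arc made of one special point and at most two separatrices. Adding the limits gives a compact family $\mathcal L$ of arcs, some reduced to points, which covers $K$.

Write $q\preceq q'$ if $q$ precedes or equals $q'$ on an arc of $\mathcal L$. This relation is closed. There are no connections, and a corner with a nodal ray is approached in only one direction of time. Hence every concatenation of orbits and special points lies in an arc of $\mathcal L$, and $\preceq$ is a partial order.

### 7.2. Persistence

Conditions (G), (H), (P) and (E) are open, and the dynamics in the removed discs and annuli persists. Let $\tilde Z$ be close to $Z$. Its separatrices have regular ends close to those of $Z$.

An orbit of $\tilde Z$ that starts near a given point of $K$ either reaches a regular end directly or comes close to a special point. In the second case it ends at or near that point, or it follows one of its separatrices to a regular end. By compactness of $K$, one neighborhood of $Z$ works for all starting points and both directions of time.

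Hence $\tilde Z\in\mathcal G$, and $\mathcal G$ is open. Moreover, $E^\pm$ and $\tilde E^\pm$ have the same configuration of marked points. So the bands of the two systems correspond, with corresponding channels at their ends.

### 7.3. The homeomorphism on the sliding region

Assume now that $Z$ and $\tilde Z$ have the same parameters at their T-singularities. Choose germs of homeomorphisms between corresponding channels as follows:

- at a diabolo point, use those induced by the map $h_0$ of Section 5.3;
- at an overlap, use Lemma 4(a);
- at an internal cusp, make them commute with the link;
- elsewhere, choose them freely.

Each end of a band receives exactly one germ. Extend these germs to homeomorphisms of the bands, and choose orientation-preserving homeomorphisms on the circular bands. We obtain a homeomorphism $g:\mathcal L\to\tilde{\mathcal L}$. It induces homeomorphisms $E^\pm\to\tilde E^\pm$, and in particular homeomorphisms of the nodal intervals.

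We first define $h$ on a closed set $K_0\subset K$, made of four parts.

1. *The boundary $\partial K$ and the special points.* Send special points to their continuations, and the endpoints of each $\ell\in\mathcal L$ to those of $g(\ell)$.
2. *A short arc of each curve $\Gamma$ at an internal cusp.* Send each point to the point of $\tilde\Gamma$ on the corresponding orbit.
3. *Small closed parts of each $O$ and $\phi_X(O)$ at the corner.* Use Lemma 4(b) on $O$, and $\phi_{\tilde X}h\phi_X$ on $\phi_X(O)$.
4. *Small closed neighborhoods of the diabolo corners.* Here $g$ and $h_0$ differ by a compactly supported homeomorphism of the nodal interval. Near the corner, the orbits in its support are tangent to the nodal ray, and $x+y$ is strictly monotone along them. Precompose $h_0$ with the map that permutes these orbits as required and preserves $x+y$. The result induces $g$ and is still of the form $q+o(|q|)$.

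These definitions agree where they meet, and $h(\ell\cap K_0)\subset g(\ell)$ for every $\ell\in\mathcal L$. The map $h$ preserves the order near each special point. If the neighborhoods are small, then by (C) an arc of $\mathcal L$ meets at most one of them apart from those at its regular ends. So $h$ is strictly increasing on $K_0$.

By Lemma 1, choose a continuous strictly increasing function $\tau$ on $\tilde K$, and a continuous strictly increasing extension $\theta$ of $\tau\circ h|_{K_0}$ to $K$. For $q\in\ell$, define
$$h(q)=\text{the point of }g(\ell)\text{ at which }\tau=\theta(q).$$
The endpoints of $\ell$ lie in $K_0$, so $h$ maps $\ell$ bijectively onto $g(\ell)$.

If $q$ lies on several arcs, it is a special point or lies on a separatrix. Both ends of a separatrix are in $K_0$, so all these arcs give the same value. Continuity follows from the compactness of $\mathcal L$, as in Proposition 1. Thus $h:K\to\tilde K$ is a homeomorphism respecting oriented orbits.

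In a removed disc, extend $h$ by conjugating the flows. In a removed annulus, rescale both fields so that an angular coordinate $\vartheta$ has derivative $1$. For $b$ on the boundary of an attracting annulus, put
$$h(\varphi_tb)=\tilde\varphi_{t+c(b)}h(b)\quad\text{for large }t,$$
where $c$ is a continuous real lift of $\vartheta(b)-\vartheta(h(b))$. Interpolate linearly for the remaining times. Near the closed orbit $h$ preserves $\vartheta$, so it extends continuously to that orbit. Repelling annuli are treated in reversed time.

### 7.4. The crossing region

Near diabolo points, extend $h$ by Lemma 3. Near the other invisible folds and the cusps, extend it from $\overline{\Sigma^s}$ to the image of $\overline{\Sigma^s}$ under the involution by
$$h=\phi_{\tilde X}h\phi_X\qquad\text{or}\qquad h=\phi_{\tilde Y}h\phi_Y.$$
This is consistent, by the choices made on the overlaps and on the curves $V$ and $\Gamma$.

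The map is now defined on a full neighborhood of each invisible fold and each cusp, with two exceptions. At an external cusp one sector is missing, and we fill it by coning its boundary values. At a parabolic point with $v<0$, two sectors exchanged by the involution are missing. We fill one by coning and the other by equivariance.

Since $\tilde Z$ is close to $Z$, a homeomorphism $k$ of $\Sigma$ close to the identity carries $S_X,S_Y$ onto $S_{\tilde X},S_{\tilde Y}$. On the boundary of each crossing component, $h$ is isotopic to $k$. Lemma 2 extends $h$ to all of $\Sigma$ without changing the germs just constructed. By Proposition 1, $Z$ and $\tilde Z$ are semi-locally equivalent.

Conversely, suppose that $\tilde Z$ is close to $Z$ and semi-locally equivalent to it. By Theorem A(i), each parameter pair of a T-singularity of $\tilde Z$ is one of the finitely many pairs of $Z$. By closeness, it is the pair at the corresponding point.

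### 7.5. Density

Let $Z$ satisfy (G) and (E). After a perturbation, $Z$ is $C^\infty$, satisfies (H) and (P), and has $\det A\neq0$ at every fold-fold point.

Peixoto's theorem [Pe, PM] states that Morse–Smale fields are open and dense on a closed orientable surface, in each $C^k$ topology with $k\geq1$. The surface $\Sigma\subset\mathbb R^3$ is orientable. So we may approximate $F$ on all of $\Sigma$ by a smooth Morse–Smale field $\hat F$, with as many derivatives as we wish.

After conjugation by a diffeomorphism close to the identity, $\hat F$ vanishes at the fold-fold points. The functions $Xf,Yf$ are coordinates at those points and have no other common zero. Hadamard's lemma therefore gives
$$\hat F-F=Yf\cdot X_1-Xf\cdot Y_1$$
with $X_1,Y_1$ small and tangent to $\Sigma$. By (1), $\hat F$ is the normalized sliding field of a nearby system, which satisfies (I) and (R).

Finally, a connection is broken by an arbitrarily small push of $\hat F$ across it, in a flow box inside $\Sigma^s$. Such perturbations are available by (1). The usual Kupka–Smale argument [PM] removes all connections while the field remains Morse–Smale. ∎

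## 8. Proof of Theorem C

Theorem B gives $\mathcal G_0\subset\Omega^r_\Sigma$ and shows that $\mathcal G_0$ is dense in $\Xi_0\setminus\mathcal T$. Theorem A(iii) gives $\Omega^r_\Sigma\cap\mathcal T=\emptyset$. It remains to prove that $\Omega^r_\Sigma\subset\mathcal G_0$.

Let $\mathcal U$ be an open set of mutually semi-locally equivalent systems. Its members are stable, so $\mathcal U\cap\mathcal T=\emptyset$. We show that all of them satisfy the other conditions.

### 8.1. Condition (G)

We exclude the possible degeneracies one at a time, stating them for $X$; the case of $Y$ is the same. Each is associated with an integer that is locally constant where the degeneracy is absent. By Proposition 1, this integer is constant on the dense subset $\mathcal U\cap\Xi_0$. It therefore suffices to produce two different values of it in $\mathcal U$.

1. *Zero is a critical value of $Xf|_\Sigma$.* Perturb so that the zero level contains exactly one critical point, which is nondegenerate. Adding small constants of either sign to $Xf$ gives different Euler characteristics for $\{Xf\ge0\}$. Hence $S_X$ is a regular curve.

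2. *$Yf|_{S_X}$ has a multiple zero.* Perturb so that this zero is double and all the others are simple. Unfolding it changes the number of points of $S_X\cap S_Y$ by two.

3. *$X^2f|_{S_X}$ has a multiple zero.* Adding a tangent field $X_1$ changes this function by $d(Xf)(X_1)$. So the argument of item 2 changes its number of zeros, which on $\Xi_0$ is the number of cusps.

4. *$X$ vanishes at a zero $p$ of $X^2f|_{S_X}$.* First arrange that this happens at no other zero. Add $\pm\epsilon X_1$, with $X_1$ tangent to $\Sigma$ and with $X_1(p)\neq0$ tangent to $S_X$. Then $p$ becomes a cusp with either sign of $X^3f$. This changes the number of cusps with $X^3f>0$.

5. *$X^2f$ vanishes at a point of $S_X\cap S_Y$.* A tangent perturbation gives $X^2f$ either sign at that point. This changes the number of points of $S_X\cap S_Y$ where $X$ has a visible fold.

A simple zero of $X^2f|_{S_X}$ at which $X\neq0$ is a cusp. Hence $\mathcal U\subset\Xi_0$.

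### 8.2. Conditions (H) and (P)

Suppose one of these conditions fails at $p$. Perturb so that it is the only failure, and so that $(v,w)$ is a generic point of one of the excluded curves. Move $(v,w)$ to the two sides of that curve. In each case a topological feature of the germ at $p$ changes, as the table shows. Orbits are counted as germs in $\Sigma^{ss}$ tending to $p$ in either direction of time.

| Curve | What changes |
|---|---|
| (H): $vw=1$, $v>0$ | one orbit, or infinitely many |
| (P): $v=0$ | whether the overlap is a sector |
| (P): $v-w=2$ | no orbit, or infinitely many |
| (P): $D=0$, $v>0$ | two orbits, or infinitely many |
| (P): $\Delta(v)=0$, $v>0$ | the number of these orbits inside $O$ |
| (P): $T=0$, $0<v<1$ | whether $\Theta$ contracts or expands, by (9) |
| (P): $T=0$, $v>1$ | which foliation owns the separatrix next to $B_+$ |

At the other fold-fold points these features do not change. So the two perturbed systems have different numbers of fold-fold points of some topological type, a contradiction.

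### 8.3. Conditions (I), (C) and (R)

By density, each $Z\in\mathcal U$ is equivalent to a member of $\mathcal G_0$. So $Z$ satisfies (R), its closed orbits lie in $\Sigma^s$, and the numbers of zeros and of closed orbits in $\Sigma^s$ are finite and constant on $\mathcal U$.

Suppose a zero has $\det DF=0$. Perturbations supported in an isolating disc make it nondegenerate with either index. One of these indices differs from the index of the boundary of the disc, so a further zero appears. This is impossible.

Any other nonhyperbolic zero is a topological sink or source, and each closed orbit is attracting or repelling. If such a zero or closed orbit were not hyperbolic, a small perturbation supported near it would reverse its stability. By the Poincaré–Bendixson theorem, this would create an additional closed orbit. So (I) holds.

Finally, equivalences preserve saddles, internal cusps and corners. Among the orbits tending to a corner, the separatrices are those that are not interior to the set of all such orbits. Hence equivalences preserve connections, and (C) holds. ∎

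## 9. Closing Remarks and Further Directions

Theorem A does not affect the existence of the invariant cones at a diabolo point, only the claim that nearby systems are equivalent. The pair of involutions and the sliding field are each stable there. The moduli arise because a homeomorphism of the sliding sectors, once spread by the involutions, must remain continuous along the invariant manifolds.

Instability has been proved for every T-singularity, but a complete invariant has been found only for parameters in $\mathcal D$. Outside $\mathcal D$, further moduli are reported in [GT1]. We have also not decided whether $(v,w)$ is an invariant on the exceptional set $\mathcal N$.

Non-orientable switching surfaces, which can occur in other ambient manifolds, are not treated here. Taking $\Sigma=\Sigma^{ss}$ shows that this case contains the $C^r$ Peixoto problem on non-orientable surfaces.
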